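\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\setlist[enumerate]{label=(\roman*),itemsep=3pt}
\title{A H\"aggkvist--Faudree--Schelp theorem for rainbow pancyclicity in graph systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\G=(G_1,\ldots,G_n)$ be a system of graphs on a common $n$-vertex set
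that has a rainbow Hamilton cycle. We prove, for all large $n$, that if
\[
 e(G_i)>\left\lfloor\frac{(n-1)^2}{4}\right\rfloor+1\qquad\text{for every }i,
\]
then $\G$ is rainbow pancyclic or the union of its members is bipartite.
The bound is exact for both parities of $n$. For large $n$, this replaces
the aggregate degree hypothesis of Chen and Zhang by an edge count, lowers
their threshold to its optimal value, and determines the odd-order threshold
that they left open.

We also show that $n^2/4-n+O(1)$ edges per member force every length in the
non-bipartite case, except possibly $3$ and, for even $n$, the length $n-1$.
The edge condition cannot be averaged over the members: a rainbow
$C_{n-1}$ may be missing when they have $(5/18-o(1))n^2$ edges on average.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. Let $\G=(G_1,\ldots,G_n)$ be a
\emph{graph system}, that is, a list of $n$ graphs on one set $V$ of $n$
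vertices. Its indices are called \emph{colors}. A graph is \emph{rainbow}
if its edges can be taken from pairwise different members, and $\G$ is
\emph{rainbow pancyclic} if it has a rainbow $C_\ell$ for each
$3\le\ell\le n$. We call $\G$ \emph{bipartite} if $\bigcup_iG_i$ is
bipartite. Put
\[
 \delta(v)=\min_i d_{G_i}(v),\qquad
 h(n)=\left\lfloor\frac{(n-1)^2}{4}\right\rfloor+1.
\]

Bondy \cite{Bondy} proved that $K_{n/2,n/2}$ is the only Hamiltonian graph
with at least $n^2/4$ edges that is not pancyclic. H\"aggkvist, Faudree and
Schelp \cite{HFS} found the exact bound for non-bipartite graphs: more than
$h(n)$ edges suffice. Bollob\'as and Thomason \cite{BT} showed that a
non-bipartite graph with at least $\lfloor n^2/4\rfloor-n+59$ edges has
cycles of all lengths between its girth and its circumference.

For graph systems, Joos and Kim \cite{JK} proved the rainbow form of Dirac's
theorem. Rainbow pancyclicity was obtained under Dirac's condition by Li,
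Li and Li \cite{LLL}, following work of Cheng, Wang and Zhao \cite{CWZ}.
Ore-type conditions were treated by Li, Wang and Yan \cite{LWY}, by Chen
and Lin \cite{CL}, and by Ma, Guo, Liu and Hong \cite{MGLH}. You, Zhang and
Zhao \cite{YZZ} settled the case $e(G_i)\ge\binom{n-1}2+1$.

The closest earlier result is due to Chen and Zhang \cite{CZ}. They proved
that a system with a rainbow Hamilton cycle and
$\sum_v\delta(v)\ge\lceil n^2/2\rceil-1$ is rainbow pancyclic, unless all
members are the same $K_{n/2,n/2}$. For odd $n$, they asked for the least
integer $b_n$ such that a rainbow Hamilton cycle and
$\sum_v\delta(v)\ge b_n$ force rainbow pancyclicity.

A bound on $\sum_v\delta(v)$ controls every color at every vertex, and so
guarantees that a color freed from the Hamilton cycle has many edges near
the place where it was freed. A bound on $e(G_i)$ gives no such guarantee.
Indeed, all members can be almost complete while $\delta(v)=0$ for every
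$v$. Our main result is that the edge counts are nevertheless enough, at
the same threshold as for a single graph.

\begin{theorem}[Exact edge threshold]\label{thm:main}
There is an $n_0$ such that the following holds for $n\ge n_0$. If $\G$
contains a rainbow Hamilton cycle and $e(G_i)>h(n)$ for every $i$, then
$\G$ is rainbow pancyclic or bipartite.
\end{theorem}

The bound is exact for both parities (Proposition~\ref{prop:sharp}).

\begin{corollary}\label{cor:main}
Let $n$ be sufficiently large, and let $\G$ contain a rainbow Hamilton cycle.
\begin{enumerate}
\item If $e(G_i)\ge\lfloor n^2/4\rfloor$ for every $i$, then $\G$ is rainbow
pancyclic or all members are the same $K_{n/2,n/2}$.
\item If $\sum_v\delta(v)\ge2h(n)+1$, then $\G$ is rainbow pancyclic or
bipartite.
\end{enumerate}
Moreover, $b_n=(n-1)^2/2+3$ for all sufficiently large odd $n$.
\end{corollary}

Since $2e(G_i)\ge\sum_v\delta(v)$, part (i) already contains the theorem of
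Chen and Zhang for large $n$. Below the exact threshold, very few lengths
can disappear.

\begin{theorem}[Below the threshold]\label{thm:below}
There is an absolute constant $K$ with the following property. If $\G$ is
not bipartite, contains a rainbow Hamilton cycle, and satisfies
$e(G_i)\ge n^2/4-n+K$ for every $i$, then $\G$ has a rainbow $C_\ell$ for
every $4\le\ell\le n$, except possibly for $\ell=n-1$ when $n$ is even.
\end{theorem}

The exception really occurs, although by \cite{BT} it cannot occur for a
single graph. We also show that the hypothesis of Theorem~\ref{thm:main}
cannot be replaced by the corresponding bound on $\sum_ie(G_i)$
(Proposition~\ref{prop:average}).

\begin{remark}[The range of $n$]
We do not compute $n_0$, and our proof of Theorem~\ref{thm:main} does not
cover small orders. The theorem of \cite{CZ} holds for every $n\ge3$.
\end{remark}

\paragraph{Idea of the proof.}
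As in \cite{Bondy} and \cite{CZ}, we exchange parts of a fixed Hamilton
cycle for pairs of chords, and as in \cite{CZ} we keep track of the colors
released. Here, however, an exchange may borrow colors that are still in
use. A closed sequence of exchanges repays all that it borrows. If just one
of its exchanges skips a vertex, it gives a rainbow $C_{n-1}$.

We look for such sequences in a bounded sample of the system that has a
large blow-up. Colors from which every exchange can be undone turn out to be
locally periodic, and this forces the sample to have few triangles. A system
with few triangles is close to a bipartite one. There, a single integer
attached to a small linear forest decides which long cycles we can build.

Sampling followed by a blow-up is in the spirit of Lang and
Sanhueza-Matamala \cite{LS}. The division into an extremal and a
non-extremal case is standard; see Cheng and Staden \cite{CS} for
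transversal Hamilton cycles.

Section~\ref{sec:many} treats systems with many triangles,
Section~\ref{sec:few} treats the nearly bipartite systems, and
Section~\ref{sec:sharp} contains the constructions.

\section{The many-triangle regime: shortening with borrowed colors}
\label{sec:many}

The \emph{weight} $w(xy)$ of a pair is the number of members containing it.
Put
\[
 T(\G)=\sum_{(x,y,z)}w(xy)w(yz)w(zx),
\]
where the sum is over ordered triples of distinct vertices.

\begin{proposition}[Many triangles]\label{prop:many}
For every $\gamma>0$ there is an $\varepsilon>0$ such that the following
holds for large $n$. If $\G$ has a rainbow Hamilton cycle,
$e(G_i)\ge(1/4-\varepsilon)n^2$ for every $i$, and $T(\G)\ge\gamma n^6$,
then $\G$ is rainbow pancyclic.
\end{proposition}

We use the bounded differences inequality, for independent choices and for
random permutations \cite{McD}. We also use the following theorem of
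Erd\H{o}s \cite{Erdos}: for fixed $M,s$ and $\rho>0$, and for large $m$,
every subset of $[m]^M$ of size at least $\rho m^M$ contains a product of
$M$ sets of size $s$. Constants implicit in $O(\cdot)$ are absolute.

\subsection{Crossing chords and periodic patterns}

Let $N$ be large. The \emph{window} $(i,j)\in\Z_N^2$ has the four
\emph{corners} $\{i,i+1\}\times\{j,j+1\}$ and the \emph{frame}
$\{i-1,\ldots,i+2\}\times\{j-1,\ldots,j+2\}$. If $p$ and $p+(\sigma,\tau)$
are opposite corners, they form a \emph{diagonal pair} of the window, and
\[
 \{p,\ p+(2\sigma,\tau)\},\qquad \{p,\ p+(\sigma,2\tau)\}
\]
are \emph{knight pairs} of the window. Two sets $A,B\subseteq\Z_N^2$
\emph{realize} a pair if one of its points lies in $A$ and the other in $B$.
A window is \emph{dual} for $A,B$ if they realize both a diagonal pair and a
knight pair of it. When points represent chords of a cycle, a diagonal pair
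reconnects the cycle after two edges are removed, and a knight pair does so
while skipping a vertex.

The \emph{pattern} of $A$ at $(i,j)$ is its intersection with the frame.
In coordinates $(x,y)$ on the frame, the pattern is a \emph{checkerboard} if
it is a parity class of $x+y$. It is a \emph{stripe from $i$ to $j$} if it is
a parity class of $x$, and a \emph{stripe from $j$ to $i$} if it is a parity
class of $y$. Several sets are \emph{coherent} at a window if their patterns
are all checkerboards, not necessarily equal, or are all the same stripe.

\begin{lemma}[Periodic patterns]\label{lem:grid}
Let $A_1,A_2,A_3\subseteq\Z_N^2$ each have size at least $(1/2-\xi)N^2$,
where $\xi>0$. Suppose that at most $D$ windows are dual for some two of
them. Then they are coherent at all but $O(\xi N^2+D)$ windows.
\end{lemma}

\begin{proof}
Let $A,B$ be two of the sets. Put $P=A\cap B$ and
$Q=\Z_N^2\setminus(A\cup B)$, so that $|P|\ge|Q|-2\xi N^2$. Any pair with
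one point in $P$ and the other outside $Q$ is realized.

\step{Sending charge.}
Call $p\in P$ \emph{blocked} if $p+(1,1)\notin Q$. If $p$ is blocked and the
window $p$ is not dual, then none of its knight pairs is realized. Hence
\begin{equation}\label{eq:blocked}
\begin{gathered}
 p+(2,1),\ p+(1,2)\in Q,\qquad p-(1,0),\ p-(0,1)\notin P,\\
 p+(1,0)\in P\ \Longrightarrow\ p+(0,2),\ p+(-1,1)\in Q,
\end{gathered}
\end{equation}
and the last implication also holds with the coordinates exchanged.

Every $p\in P$ whose window is not dual sends two units of charge to $Q$.
If $p$ is not blocked, both go to $p+(1,1)$. If $p$ is blocked, the first
goes to $p+(2,1)$ when $p+(1,0)\notin P$, and to $p+(0,2)$ otherwise. The
second goes to $p+(1,2)$ when $p+(0,1)\notin P$, and to $p+(2,0)$ otherwise.

Let $q\in Q$. By these rules and \eqref{eq:blocked}, no blocked point sends
to $q$ if $q-(1,1)\in P$. If $q-(1,1)\notin P$, then $q$ receives at most
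one unit from each of the sets
\begin{equation}\label{eq:senders}
 \{q-(1,2),\ q-(0,2)\},\qquad \{q-(2,1),\ q-(2,0)\},
\end{equation}
and nothing else. Thus no point receives more than two units, and all but
$4\xi N^2+2D$ points of $Q$ receive exactly two.

By reflection, the same argument applies with any of the four diagonal
directions in place of $(1,1)$. Discard all windows within distance $100$
of a dual window, or of a point of $Q$ that receives fewer than two units
for some direction. This discards $O(\xi N^2+D)$ windows. From now on we
work near a remaining window.

\step{No blocked point $p$ has $p+(1,0)\in P$ or $p+(0,1)\in P$.}
By symmetry, suppose that $p=(0,0)$ is blocked and $(1,0)\in P$. Then
$(2,1),(1,2),(0,2),(-1,1)\in Q$.

Assume first that $(0,1)\notin P$. Applying \eqref{eq:senders} to $q=(1,2)$
shows that $(-1,2)$ is blocked and $(-1,3)\in P$. Since $(0,2)\notin P$,
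the point $(-1,2)$ satisfies our present assumptions with the coordinates
exchanged. The same deduction now shows that $(1,1)$ is blocked and
$(2,1)\in P$, a contradiction.

Assume next that $(0,1)\in P$. Then $(-1,2)\in Q$, for otherwise the pairs
$\{(-1,2),(0,1)\}$ and $\{(-1,2),(0,0)\}$ make the window $(-1,1)$ dual.
So $(-2,1)$ is not blocked. Applying \eqref{eq:senders} to $q=(0,2)$ shows
that $(-2,2)$ is blocked and $(-2,3)\in P$. As $(-1,2)\notin P$, this is the
first case with the coordinates exchanged.

\step{Periodicity.}
If $p$ is blocked, then \eqref{eq:senders}, applied to $p+(2,1)$ and to
$p+(1,2)$, now shows that $p\pm(1,-1)$ are blocked. In particular $p$ is
also blocked in the direction $(1,-1)$. Consequently, if a point is blocked
in some direction, then so are its four diagonal neighbors.

Put $f=\ind_P-\ind_Q=\ind_A+\ind_B-1$. If a point within distance $10$ of
our window is blocked in some direction, then one checkerboard class of the
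frame lies in $P$, and by \eqref{eq:blocked} the other lies in $Q$.
Otherwise $f(p+d)=-f(p)$ on the frame for every diagonal direction $d$.
In both cases $f$ has period two in each coordinate on the frame, and its
sum over the corners is zero.

Do this for all three pairs of sets. Since
$2\ind_{A_1}-1=f_{12}+f_{13}-f_{23}$, with the evident notation, each set has
period two on the frame and contains exactly two corners. Its pattern is
therefore a checkerboard or a stripe. A stripe and any other of these six
patterns realize both a diagonal pair and a knight pair. As the window is
not dual, the three sets are coherent there.
\end{proof}

\subsection{Finite models and exchange plans}

Let $N=ML$, and divide $\Z_N$ into $M$ \emph{blocks} of $L$ consecutive
positions. A \emph{model} is a family $(R_c)_{c\in\Z_N}$ of symmetric subsets
of $\Z_N^2$ such that $(x,y)\in R_c$ only if $x,y,c$ lie in three different
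blocks. Such a pair is a \emph{link} of color $c$. A \emph{triangle} of the
model is a sextuple $(x,y,z,a,b,c)$ with $(y,z)\in R_a$, $(z,x)\in R_b$ and
$(x,y)\in R_c$.

A position $i$ is \emph{inner} if $i-1,\ldots,i+2$ lie in one block. For
inner $i$, the \emph{cut} at $i$ has ends $i,i+1$ and releases the color $i$.
There are two \emph{gaps} at $i$. One has ends $i-1,i+1$ and releases $i-1$
and $i$; the other has ends $i,i+2$ and releases $i$ and $i+1$. Thus a cut
represents the deletion of an edge of a cycle, and a gap represents the
deletion of a vertex.

A \emph{plan} consists of one gap, a multiset of cuts and a multiset of
colored links, with the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item The ends of the links, counted with multiplicity, are exactly the ends
of the gap and the cuts.
\item The multiset of colors of the links is contained in the multiset of
released colors.
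\item At most one cut has multiplicity exactly one. If there is such a cut,
then the plan links both ends of the gap to the same position.
\end{enumerate}

\begin{lemma}[Chains]\label{lem:chain}
Let $p_0,\ldots,p_r$ be inner positions. For each $1\le k\le r$, suppose
that we are given two colors, possibly equal, with the same pattern at
$(p_{k-1},p_k)$. Suppose that this pattern is a checkerboard or a stripe from
$p_{k-1}$ to $p_k$, and is a stripe for some $k\ge2$. Then a gap at $p_0$,
two cuts at each of $p_1,\ldots,p_{r-1}$, one cut at $p_r$, and $2r$ links in
the given colors can be chosen to satisfy \textup{(P1)} and \textup{(P3)}.
\end{lemma}

\begin{proof}
We choose two links for each $k$. Let $s\ge2$ be the last index with a
stripe. For $k>s$, the checkerboard matches the ends of the cut at $p_{k-1}$
to those of the cut at $p_k$. For $k=s$, link one end $x_{s-1}$ of the cut at
$p_{s-1}$ to both ends of the cut at $p_s$.

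For $k=s-1,\ldots,1$, let $y_k$ be the end of the cut at $p_k$ other than
$x_k$. The pattern at $(p_{k-1},p_k)$ joins $y_k$ to some
$x_{k-1}\in\{p_{k-1},p_{k-1}+1\}$. If $k\ge2$, take this link twice. If
$k=1$, take the gap at $p_0$ that has $x_0$ as an end. By periodicity, both
of its ends can be linked to $y_1$.
\end{proof}

\begin{lemma}[Existence of a plan]\label{lem:plan}
For every $\gamma>0$ there is a $\xi>0$ such that a model has a plan whenever
$L\ge1/\xi$, $|R_c|\ge(1/2-\xi)N^2$ for every $c$, and there are at least
$\gamma N^6$ triangles.
\end{lemma}

\begin{proof}
Choose $\xi\ll\eta\ll\gamma$, and suppose that there is no plan. All but
$O(\xi)N^2$ windows have inner coordinates; we call these windows inner.
We write multisets of colors as sums of symbols $[c]$.

If $R_a,R_b$ realize a diagonal pair of an inner window $(i,j)$, then the
cuts at $i,j$ and the two corresponding links form a \emph{move}
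\[
 [a]+[b]\longrightarrow[i]+[j].
\]
If the window is dual, the move also has a \emph{short version}. This uses
the links of a knight pair, and has a gap at $i$ or $j$ in place of the cut
there.

Moves act on the multisets of six inner positions. Call such a multiset
\emph{terminal} if it can be reached again from every multiset reachable
from it. By finiteness, every multiset leads to a terminal one. Everything
reachable from a terminal multiset is terminal.

\step{Terminal multisets have no dual windows.}
Suppose that a terminal multiset contains $[a]+[b]$, and that some inner
window is dual for $R_a,R_b$. The corresponding move belongs to a closed
sequence of moves, which releases exactly the colors that it uses. Take
three copies of this sequence, and replace one occurrence of the move by its
short version. Every cut still occurs at least twice, so this is a plan, a
contradiction. By Lemma~\ref{lem:grid}, the six colors of a terminal multiset
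are therefore coherent at all but $O(\xi)N^2$ windows.

\step{Dual windows are rare.}
Suppose that there are at least $\eta N^4$ quadruples $(a,b,i,j)$ of inner
positions with $(i,j)$ dual for $R_a,R_b$. Fix $(i_0,j_0)$ for which the set
$U$ of corresponding pairs $(a,b)$ has size at least $\eta N^2$. This set is
symmetric. Let $\mathbf t$ be a terminal multiset reachable from
$3[i_0]+3[j_0]$.

We now regard the elements of $U$ as windows. If all colors of $\mathbf t$
had checkerboards at some $(a,b)\in U$, then two of them would have the same
checkerboard. They would give a move to a terminal multiset containing
$[a]+[b]$, contrary to the previous step. Hence, by symmetry, there are at
least $\eta N^2/3$ pairs $(a,b)\in U$ at which $\mathbf t$ has a common stripe
from $a$ to $b$.

By convexity, at least $(\eta/3)^{25}N^{10}$ tuples
$(a_1,\ldots,a_5,b_1,\ldots,b_5)$ have all $(a_k,b_l)$ of this kind. As
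$\xi\ll\eta$, we may choose one such that $\mathbf t$ is coherent at the
window formed by any two entries. Orient each pair of entries along its
stripe, or arbitrarily if it carries checkerboards. Every tournament has a
Hamilton path, so after relabeling,
\[
 a_1,\ldots,a_5,b_1,\ldots,b_5
\]
is a directed path. Distribute the eighteen colors of $3\mathbf t$ among its
nine steps, giving each step two colors with the same pattern there. This
can be done greedily, since there are at most two patterns at each step and
the stripe step $(a_5,b_1)$ can be left until last.

Lemma~\ref{lem:chain} gives a chain whose links use $3\mathbf t$. Among its
released colors are
\[
 [a_1]+2[a_2]+\cdots+2[a_5]
 \qquad\text{and}\qquad
 2[b_1]+\cdots+2[b_4]+[b_5].
\]
Pair the nine colors on the left with the nine on the right, and move each
pair to $[i_0]+[j_0]$. Then add three copies of a sequence of moves from
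$3[i_0]+3[j_0]$ to $\mathbf t$. This repays $3\mathbf t$, and all the added
cuts occur at least three times. We have obtained a plan, a contradiction.

Hence at most $2\eta N^4$ quadruples $(a,b,i,j)$ in all have $(i,j)$ dual
for $R_a,R_b$. Call a sextuple of positions \emph{good} if its entries are
inner and, at the window formed by any two entries, the colors given by the
other four are coherent. Averaging Lemma~\ref{lem:grid} over triples of
colors shows that a uniformly random sextuple is good with probability
$1-O(\eta)$.

\step{Stripes are rare.}
Let $\zeta$ be the probability that $R_c$ has a stripe from $i$ to $j$, for
independent uniform $c,i,j$. By convexity, with probability at least
$\zeta^4$ the set $R_c$ has stripes from each of two random positions to each
of two further random positions.

Suppose that this happens within a good sextuple. We can name the four
positions $p_0,\ldots,p_3$ so that $R_c$ has a checkerboard or a forward
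stripe at each $(p_{k-1},p_k)$, with a stripe at $(p_1,p_2)$. By coherence,
Lemma~\ref{lem:chain} applies with the colors $2[p_2]$, $[p_0]+[p_3]$ and
$2[p_1]$ on the three steps. The chain releases all these colors, so it is a
plan. This contradiction shows that $\zeta=O(\eta^{1/4})$.

\step{A triangle gives a plan.}
With probability $1-O(\eta^{1/4})$, a random sextuple is good and all the
patterns in the definition of goodness are checkerboards. As $\eta\ll\gamma$,
some triangle $(x,y,z,a,b,c)$ has this property. Take the gap with ends
$x,x+2$, the cuts at $y$ and $z$, and the links
\[
 (x,y)\in R_c,\qquad (y+1,z+1)\in R_a,\qquad (z,x+2)\in R_b.
\]
These satisfy (P1), use the colors $a,b,c$, and release $x,x+1,y,z$.

For all distinct entries $p,q,r$ of the sextuple there is a move
$2[p]\to[q]+[r]$, with net effect $[q]+[r]-2[p]$. Differences of these
vectors include every $[q]-[q']$. Hence
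\[
 [a]+[b]+[c]-[x]-[y]-[z]
\]
is an integer combination of them. The sum of all these vectors is zero, so
we may take every coefficient to be at least two. Adding the corresponding
moves gives a plan, which is the final contradiction.
\end{proof}

\subsection{The length \texorpdfstring{$n-1$}{n-1}}

\begin{lemma}[Shortening by one]\label{lem:one}
For every $\gamma>0$ there is an $\varepsilon>0$ such that, for large $n$,
the hypotheses of Proposition~\ref{prop:many} give a rainbow $C_{n-1}$.
\end{lemma}

\begin{proof}
Take $\xi$ from Lemma~\ref{lem:plan} for $\gamma/2$. Put
$L=\lceil1/\xi\rceil$ and $\varepsilon=\xi/4$, and choose $M$ large in terms
of $\xi$ and $\gamma$. Write the Hamilton cycle as $v_0\cdots v_{n-1}v_0$
with $v_iv_{i+1}\in G_i$. Divide the indices into $m=\lfloor n/L\rfloor$
intervals of length $L$ and a remainder. Any $M$ intervals, relabeled in
increasing order, define a model: for $x,y,c$ in three different intervals,
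put $(x,y)\in R_c$ exactly when $v_xv_y\in G_c$.

\step{A model with a large blow-up.}
Choose the $M$ intervals independently and uniformly. They are distinct with
probability $1-o(1)$. Conditionally on the interval containing $c$, the mean
of $|R_c|/N^2$ is at least $1/2-2\varepsilon-O(1/M)-o(1)$. The mean number of
triangles is at least $(\gamma-O(1/M)-o(1))N^6$. Changing one of the
remaining random intervals changes these densities by $O(1/M)$. By the
bounded differences inequality and a union bound over the $ML$ colors, the
model satisfies Lemma~\ref{lem:plan} with probability at least $1/2$.

The number of possible models does not depend on $n$. Hence one model with a
plan is defined by a positive proportion of all increasing $M$-tuples of
intervals. Let $s$ be a constant exceeding the number of cuts in a smallest
plan, for each of the models that have one. Erd\H{o}s's theorem gives
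families $S_1,\ldots,S_M$ of $s$ intervals each, all of whose transversals
are increasing and define this same model. In particular, the families do
not interleave along the cycle. Each position in block $t$ has a \emph{copy}
in every interval of $S_t$. If $(x,y)\in R_c$, then any copies of $x$ and $y$
are adjacent in the member indexed by any copy of $c$.

\step{Carrying out the plan.}
Perform every cut, and the gap, in a separate interval of the appropriate
family. Place equal cuts in consecutive intervals of that family. This
deletes one vertex and some edges of the Hamilton cycle, and leaves disjoint
paths whose ends are copies of the ends in the plan. By (P1), we can match
these ends according to the links. By (P2), the new edges can receive
distinct released colors. The result is a rainbow union of disjoint cycles
on $n-1$ vertices. Choose the matching with the fewest cycles.

Two ends that are copies of the same position lie on the same cycle, since
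otherwise exchanging their partners would merge two cycles. If the cut at
$i$ occurs at least twice, one of the paths joins a copy of $i+1$ to a copy
of $i$. Thus both ends of each such cut lie on one cycle. If there is a cut
of multiplicity one, then (P3) puts both ends of the gap on one cycle.
So, at all but at most one of the places where we broke the Hamilton cycle,
the two adjacent paths belong to the same new cycle. There is therefore only
one new cycle.
\end{proof}

\subsection{Even shortening with few chords}

\begin{lemma}[Even shortening]\label{lem:even}
Let $0<\beta<1$, and let $m$ be large in terms of $\beta$. Let $H$ be a graph
with $m$ vertices, at least $(1/4-\beta^2/200)m^2$ edges, and a Hamilton cycle
$C$. If $\beta m\le\ell\le m$ and $\ell\equiv m\pmod2$, then $H$ has an
$\ell$-cycle with $O(\sqrt m)$ edges outside $C$.
\end{lemma}

\begin{proof}
Starting from $C$, we repeatedly pass to a shorter cycle on a subset of the
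current vertex set, using at most four new edges each time. While the length
exceeds $\ell$ by at least $2\sqrt m$, we shorten by an even number between
$\sqrt m/2$ and $2\sqrt m$. After that we shorten by two. This takes
$O(\sqrt m)$ steps.

Let the current cycle have length $k>\ell$. If a vertex outside it has more
than $k/2$ neighbors on it, then two of them are joined by an arc of length
$\ell-2$, and we are done. We may assume that this never happens. A step that
deletes $d$ vertices then increases the difference between $k^2/4$ and the
number of edges spanned by the cycle by at most $d^2/4$. The total increase
is at most $m^{3/2}/2$. Hence the current cycle spans at least $0.24k^2$
edges.

Identify the cycle with $\Z_k$, and let $E\subseteq\Z_k^2$ be the set of
ordered adjacent pairs, so that $|E|\ge0.48k^2$. Suppose that
$(x,y),(x+a,y+b)\in E$, where $a,b\ge1$ and the arcs $[x,x+a]$ and $[y,y+b]$
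are disjoint. Replacing these arcs by the two chords shortens the cycle by
$a+b-2$. For $a,b\le\sqrt m$, disjointness fails for only $o(k^2)$ points
$(x,y)$.

For a long step, put $a=\lfloor\sqrt m/2\rfloor$. Since $0.48>1/3$, for a
positive proportion of the points $p$, two of $p$, $p+(a,a)$, $p+(2a,2a)$ lie
in $E$. This shortens the cycle by $2a-2$ or $4a-2$.

For a short step, consider a closed walk with seven steps given by
\[
 3(2,2)-2(1,2)-2(2,1)=(0,0).
\]
Since $0.48>3/7$, a positive proportion of its translates have four points
in $E$, and hence two consecutive ones. So for some
$u\in\{(2,2),(1,2),(2,1)\}$ there are $\Omega(k^2)$ points $p$ with
$p,p+u\in E$. If $u=(2,2)$, we are done. Otherwise choose two such points
with the same coordinate sum, whose four coordinates are pairwise more than
four apart on the cycle. The corresponding chords do not cross, so the two
replacements can be made in succession. Each shortens the cycle by one.
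\end{proof}

\subsection{Completion of the many-triangle case}

\begin{proof}[Proof of Proposition~\ref{prop:many}]
The pairs of weight at least $\gamma n/2$ form a graph with at least
$\gamma n^3/2$ ordered triangles. Some neighborhood in this graph spans at
least $\gamma n^2/4$ edges, and so contains a path of length at least
$\gamma n/4$. This gives cycles of all lengths $3\le\ell\le\gamma n/4$, and
they can be colored greedily.

Put $k=\lceil n^{2/3}\rceil$. Deleting $o(n)$ vertices and colors changes
the densities in the hypothesis by $o(1)$. If $\varepsilon$ is small enough,
we may therefore apply Lemma~\ref{lem:one} with $\gamma/2$ a total of $k+1$
times, each time to the vertices and colors of the cycle last obtained. This
gives all lengths from $n-k-1$ to $n$.

For a remaining length $\ell$, take a rainbow cycle $C$ of length
$m\in\{n-k,n-k-1\}$ with $m\equiv\ell\pmod2$, and fix $k$ colors not used on
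it. At least $(1/4-2\varepsilon)n^2$ pairs in $V(C)$ lie in at least
$\varepsilon k$ of these members. Apply Lemma~\ref{lem:even}, with
$\beta=\gamma/4$, to the union of these pairs with $C$. The resulting
$\ell$-cycle has $O(\sqrt n)<\varepsilon k$ edges outside $C$, and these can
be colored greedily with the unused colors.
\end{proof}

\section{Stability near the bipartite system}\label{sec:few}

Throughout this section we consider a sequence of non-bipartite systems with
$n\to\infty$. Each has a rainbow Hamilton cycle $C$, and
\begin{equation}\label{eq:standing}
 e(G_i)\ge\frac{n^2}{4}-n+2000\quad\text{for every }i,
 \qquad T(\G)=o(n^6).
\end{equation}
All assertions are for sufficiently large $n$. Write
\[
 \bar d(v)=\frac1n\sum_id_{G_i}(v),\qquad
 \bar e=\frac1n\sum_ie(G_i).
\]

\subsection{The partition}

Choose $\gamma\to0$ with $T(\G)<\gamma n^6$. The pairs of weight at least
$\gamma^{1/4}n$ form a graph with at least $n^2/4-o(n^2)$ edges and $o(n^3)$
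triangles. By the triangle removal lemma \cite{RS} and the
Erd\H{o}s--Simonovits stability theorem \cite{Sim}, any such graph can be
made bipartite by deleting $o(n^2)$ edges.

Choose a partition $V=X\sqcup Y$ minimizing the total weight of the
\emph{inside} pairs, namely those contained in $X$ or in $Y$. The other pairs
are \emph{cross} pairs. The inside weight is $o(n^3)$, and at least half of
the weight at each vertex is on cross pairs. By \eqref{eq:standing}, both
sides have size $n/2+o(n)$, and for some $\alpha\to0$,
\[
 \sum_{x\in X,\ y\in Y}\bigl(n-w(xy)\bigr)\le\alpha^3n^3.
\]
A cross pair is \emph{heavy} if its weight is at least $(1-\alpha)n$. A
vertex is \emph{typical} if it lies in at most $\alpha n$ cross pairs that
are not heavy. A color is \emph{typical} if its member misses at most
$\alpha n^2$ cross pairs. Only $o(n^2)$ cross pairs are not heavy, and only
$o(n)$ vertices and colors are atypical. A typical vertex $v$ has
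$\bar d(v)\ge n/2-o(n)$.

\subsection{The length \texorpdfstring{$3$}{3}}

Rainbow triangles are naturally studied through weights; compare
\cite{KSSV} and the weighted Mantel lemma in \cite{CZ}.

\begin{lemma}[Triangles]\label{lem:triangle}
If $\bar e>h(n)$, then $\G$ has a rainbow triangle.
\end{lemma}

\begin{proof}
Suppose not. A triangle whose weights are at least $1$, $2$ and $3$ is
rainbow. Hence, for distinct $x,y,u$,
\begin{equation}\label{eq:weights}
 w(xu)+w(yu)\le
 \begin{cases}n+1,&w(xy)=1,\\ n,&w(xy)\ge2.\end{cases}
\end{equation}
The inside weight at every vertex is $o(n^2)$. Otherwise some vertex has
weight at least three to $\Omega(n)$ typical vertices on each side. Two of
these form a heavy pair, giving a rainbow triangle. Thus, by
\eqref{eq:weights}, every inside edge $xy$ of the union satisfies
\[
 \bar d(x)+\bar d(y)\le n/2+o(n).
\]
In particular it has an atypical end. A maximum matching of inside edges
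therefore has size $\nu=o(n)$, and
\[
 \bar e\le\frac{(n-2\nu)^2}{4}+\nu\Bigl(\frac n2+o(n)\Bigr).
\]
This forces $\nu\le1$, so the inside edges form a star or a triangle. A
triangle would give $\bar e\le(n-3)^2/4+3n/4+o(n)<h(n)$. Hence some vertex
$z$ meets every inside edge.

Put $X'=X\setminus\{z\}$ and $Y'=Y\setminus\{z\}$. Since $\G$ is not
bipartite, $z$ has neighbors in both sets. Choose $x\in X'$ and $y\in Y'$
with the largest weights to $z$, say with $w(zx)\ge w(zy)\ge1$.

If $w(zy)=1$, apply \eqref{eq:weights} to $w(zu)+w(yu)$ for $u\in X'$. The
total weight is then at most $n|X'||Y'|+|X'|+|Y'|$. If $w(zy)\ge2$, apply it
also to $w(zu)+w(xu)$ for $u\in Y'\setminus\{y\}$. The cross pairs involved
are distinct, so the total weight is at most $n|X'||Y'|+w(zy)$. In both cases
$\bar e\le|X'||Y'|+1\le h(n)$, a contradiction.
\end{proof}

\subsection{Short cycles}

\begin{lemma}[Short cycles]\label{lem:short}
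There is a rainbow $C_\ell$ for every $4\le\ell<n/10$.
\end{lemma}

\begin{proof}
The heavy pairs between typical vertices contain cycles of all the required
even lengths, and these can be colored greedily. We turn to odd lengths.

Let $S=\{v:\bar d(v)\le n/10\}$, so that $|S|=o(n)$. A vertex outside $S$ has
cross weight at least $n^2/20$. It therefore has weight at least $n/100$ to
at least $n/25$ typical vertices on the other side.

Let $P$ be a rainbow path with at most three edges and with both ends outside
$S$. Attach distinct typical vertices of this kind to its ends, choosing them
to form a heavy pair if they lie on opposite sides. Join them by a path of
heavy pairs of any suitable length, and color greedily. This extends $P$ to
rainbow cycles of all the lengths
\begin{equation}\label{eq:extend}
 \begin{cases}
 e(P)+4,\ e(P)+6,\ldots&\text{if its ends lie on the same side},\\
 e(P)+3,\ e(P)+5,\ldots&\text{if they lie on opposite sides},
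 \end{cases}
\end{equation}
below $n/10$. We may thus assume that there is no inside edge on
$V\setminus S$, and no rainbow two-edge path from $X\setminus S$ to
$Y\setminus S$. Then
\[
 \bar e\le\frac{(n-|S|)^2}{4}+\sum_{z\in S}\bar d(z)
 \le\frac{(n-|S|)^2}{4}+\frac{|S|n}{10},
\]
so $|S|\le2$.

We use the following observation. If a vertex has neighbors in each of two
disjoint sets, and at least two colors appear on its edges to them, then it
is the middle of a rainbow path from one set to the other. Every vertex has
edges of two colors on $C$. Hence $|S|\le1$ would make $\G$ bipartite.

So $S=\{z_1,z_2\}$, and by \eqref{eq:standing} we may assume that
$\bar d(z_1)\ge999$. By the observation, all neighbors of $z_1$ outside $S$
lie on one side, say $Y$. Then $(X\setminus S)\cup\{z_1\}$ and $Y\setminus S$
form a bipartition of the union with $z_2$ deleted. As $\G$ is not
bipartite, $z_2$ is the middle of a rainbow path between these two classes.
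By our assumption this path is $z_1z_2y$ for some $y\in Y\setminus S$. Extend
it at $z_1$ to a rainbow path $y'z_1z_2y$ with $y'\in Y\setminus S$. Now
\eqref{eq:extend} gives all required odd lengths from $7$ on.

Finally, some $u\in X\setminus S$ has $w(yu),w(y'u)\ge5$. Otherwise
$w(yu)+w(y'u)\le n+4$ for all such $u$, and
\[
 \bar e\le\frac{(n-2)^2}{4}-\frac n2+\frac n5+o(n),
\]
contrary to \eqref{eq:standing}. This vertex $u$ completes a rainbow $C_5$.
\end{proof}

\subsection{Long cycles: the loss of a linear forest}

Put $g=\bigl||X|-|Y|\bigr|$. List the atypical vertices as $u_1,u_2,\ldots$
in nondecreasing order of $\bar d$. Let $k$ be the largest index with
$\bar d(u_k)\le30(k+g)$, or let $k=0$ if there is none. Put
$Z=\{u_1,\ldots,u_k\}$. Both $k$ and $g$ are $o(n)$.

We regard a linear forest $F$ as a set of edges, and write $V(F)$ for the
vertices that it covers. A rainbow linear forest, with a fixed coloring, is
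\emph{admissible} if it has at most $4k+g+1$ edges and every vertex of $Z$
has degree $0$ or $2$ in it. Its \emph{imbalance} and its \emph{loss} are the
integers
\begin{align*}
 \iota(F)&=\frac12\sum_{v\in X\setminus Z}\bigl(2-d_F(v)\bigr)
          -\frac12\sum_{v\in Y\setminus Z}\bigl(2-d_F(v)\bigr),\\
 \lambda(F)&=|Z\setminus V(F)|+|\iota(F)|.
\end{align*}
Adding an edge disjoint from $Z$ changes $\iota$ by $0$, $-1$ or $+1$,
according as the edge is a cross edge, lies in $X$, or lies in $Y$.

\begin{lemma}[Completing a forest]\label{lem:complete}
If $F$ is admissible, then there is a rainbow $C_\ell$ whenever
\[
 n/10\le\ell\le\min\{n-\lambda(F),\,n-1\},\qquad
 \ell\equiv n-\lambda(F)\pmod2.
\]
\end{lemma}

\begin{proof}
\emph{Covering the atypical vertices.}
For $j=k+1,k+2,\ldots$ in turn, raise the degree of $u_j$ to two. Use cross
edges with unused colors, leading to vertices outside $Z$ and outside the
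current forest. At step $j$ the forest has at most $4(j+g)$ edges. So at most
$9(j+g)$ vertices and $4(j+g)$ colors are forbidden, and these exclude at
most $13(j+g)n$ choices of an edge at $u_j$ together with its color. The
cross weight at $u_j$ exceeds $15(j+g)n$, so a choice remains.

\step{Using the atypical colors.}
We place the unused atypical colors on disjoint edges between uncovered
typical vertices. A color with at least $n^2/100$ cross edges is placed on a
cross edge. By \eqref{eq:standing}, every other color has at least $n^2/10$
edges inside each side. Pair these colors up, discarding one if their number
is odd. Place one color of each pair in $X$ and the other in $Y$.

The resulting rainbow linear forest $F'$ has $o(n)$ edges and imbalance
$\iota(F)$. The ends of its paths are typical, as are all uncovered vertices
outside $Z$. At most one atypical color is unused.

\step{Closing the forest.}
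From $(V\setminus Z)\cup V(F')$, delete $|\iota(F)|$ uncovered vertices on the
side that is in excess. Then delete $(n-\lambda(F)-\ell)/2$ further uncovered
vertices from each side. The remaining set $W$ has size $\ell$ and contains
at least $n/21$ uncovered vertices on each side.

Regard the uncovered vertices of $W$ as trivial paths. Then equally many
paths have both ends in $X$ and both ends in $Y$. Hence $F'$ can be completed
to a cycle on $W$ by adding cross pairs, which we call \emph{new}. At this
stage the new pairs need not be edges of any member.

Permute the uncovered vertices of each side of $W$ uniformly at random. In
expectation, $o(n)$ new pairs are not heavy, and each typical color misses
$o(n)$ new pairs. A transposition changes each of these counts by at most
four. By the bounded differences inequality, some outcome makes all the
counts $o(n)$ simultaneously.

Suppose that a new pair $xy$ is not heavy, and orient the cycle from $x$ to
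$y$. At least $n/21$ new pairs $x'y'$ are traversed starting from a vertex
$x'$ on the side of $y$. Since $x$ and $y$ are typical, we can choose such a
pair, disjoint from $xy$, with $xx'$ and $yy'$ both heavy. Replace $xy,x'y'$
by $xx',yy'$. After $o(n)$ such replacements all new pairs are heavy, and
each typical color still misses only $o(n)$ of them.

There are $\ell-e(F')\ge n/11$ new pairs. Since $\ell\le n-1$, we can select
the same number of unused typical colors. In the incidence graph between
these pairs and colors, every vertex is adjacent to more than half of the
opposite class. Hall's theorem completes the coloring.
\end{proof}

\begin{lemma}[Long cycles]\label{lem:long}
There is a rainbow $C_\ell$ for every $n/10\le\ell\le n$, except possibly for
$\ell=n-1$ when $n$ is even. If $e(G_i)>h(n)$ for every $i$, there is no
exception.
\end{lemma}

\begin{proof}
Let $F_0$ consist of the edges of $C$ that meet $Z$, with their colors. It
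has at most $2k$ edges and covers at most $3k$ vertices. Writing $e_F(X)$ for
the number of edges of $F$ inside $X$, we have
\begin{equation}\label{eq:F0}
 \iota(F_0)=|X|-|Y|-e_{F_0}(X)+e_{F_0}(Y)
           =e_{C\setminus F_0}(X)-e_{C\setminus F_0}(Y).
\end{equation}
Thus $|\iota(F_0)|\le g+2k$, and by adding inside edges of $C$ to $F_0$ we
obtain admissible forests of every loss from $|\iota(F_0)|$ down to $0$.
Lemma~\ref{lem:complete} gives all the required lengths with the parity of
$n$. A forest of loss one would give the others, so assume that there is no
admissible forest of loss one. Then $\iota(F_0)=0$, and $g\le2k$ by
\eqref{eq:F0}.

\step{Locating the inside edges.}
Call a color \emph{spare} if it is not used on $F_0$. Call a vertex outside
$Z$ \emph{sheltered} if the two vertices before it and the two vertices after
it on $C$ all lie in $Z$. We claim that an inside edge $uv$ on $V\setminus Z$
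with a spare color either lies within $V(F_0)$ or has a sheltered end.

Suppose that $v\notin V(F_0)$. Then $u$ has degree two in $F_0$, since
otherwise $F_0+uv$ has loss one. If $u$ is not sheltered, then $C$ contains a
path $xzu$ with $z\in Z$ and $x\notin Z$. Delete $xz$ and $zu$ from $F_0$. If
$x$ and $u$ lie on opposite sides, the resulting forest has loss one. If they
lie on the same side, it has loss one after $uv$ is added. This proves the
claim.

\step{The set $Z$ has at most one vertex.}
Let $r$ be the number of sheltered vertices. Then $k\ge2r$, and $k\ge4$ if
$r\ge1$. Also $\sum_{z\in Z}\bar d(z)\le90k^2$. Averaging the number of edges
over the spare colors, of which there are at least $n-2k$, gives
\begin{align*}
 \frac{n^2}{4}-n+2000
 &\le\frac{(n-k)^2}{4}+\binom{3k}{2}+r\Bigl(\frac n2+k\Bigr)
      +\frac{90k^2n}{n-2k}\\
 &\le\frac{n^2}{4}-\frac{(k-r)n}{2}+100k^2.
\end{align*}
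If $k\ge2$, then $k-r\ge\max\{2,k/2\}$. The inequality then fails both for
$2\le k\le4$ and for $5\le k=o(n)$. If $k=0$, the claim shows that $\G$ is
bipartite. Hence $Z=\{z\}$.

\step{The last vertex.}
Write $F_0=xzy$, with colors $1$ and $2$, and put $X'=X\setminus\{z\}$ and
$Y'=Y\setminus\{z\}$. If $x$ and $y$ lay on opposite sides, the empty forest
would have loss one. So we may assume that $x,y\in X'$. Then
$|X'|=|Y'|+1$, and $n$ is even.

An edge inside $X'$ would by itself have loss one. So would an edge from $z$
to $Y'$, together with a differently colored edge of $F_0$. As $\G$ is not
bipartite, there is an edge $f$ inside $Y'$. The forest $\{f\}$ has loss
three, which gives all odd lengths from $n/10$ to $n-3$.

Finally, suppose that $e(G_i)>h(n)=|X'||Y'|+1$ for every $i$. By the claim,
$G_3$ and $G_4$ have no edges inside $Y'$. Therefore $z$ has at least two
neighbors in $X'$ in each of them. A path through $z$ in colors $3$ and $4$,
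together with $f$ in color $1$ or $2$, has loss one. This contradicts our
assumption.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:below}]
Suppose that Theorem~\ref{thm:main}, or Theorem~\ref{thm:below} with
$K=2000$, has counterexamples of arbitrarily large order. They are not
rainbow pancyclic, so Proposition~\ref{prop:many} gives $T(\G)=o(n^6)$. Thus
\eqref{eq:standing} holds, and Lemmas~\ref{lem:triangle}, \ref{lem:short}
and~\ref{lem:long} give a contradiction. Hence both statements hold for large
$n$. Increasing $K$ makes the hypothesis of Theorem~\ref{thm:below}
impossible for the finitely many remaining orders.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $\G$ is bipartite and has a Hamilton cycle, then $n$ is even and all
members lie in one copy of $K_{n/2,n/2}$. So Theorem~\ref{thm:main} gives
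(i). It also gives (ii), because $2e(G_i)\ge\sum_v\delta(v)$. For odd $n$ it
follows that $b_n\le2h(n)+1=(n-1)^2/2+3$. The reverse inequality comes from
Proposition~\ref{prop:sharp}.
\end{proof}

\section{Extremal systems and sharpness}\label{sec:sharp}

For odd $n$, the classical example for a single graph shows that our
threshold is exact. For even $n$, we use a system in which one vertex depends
on a single color.

\begin{proposition}[Exactness of the threshold]\label{prop:sharp}
For every $n\ge5$ there is a non-bipartite system with a rainbow Hamilton
cycle such that
\[
 \min_ie(G_i)=h(n),\qquad \sum_v\delta(v)=2h(n).
\]
It has no rainbow triangle if $n$ is odd, and no rainbow $C_{n-1}$ if $n$ is
even.
\end{proposition}

\begin{proof}
For $n=2m+1$, let every member be the same graph, obtained from $K_{m,m}$ by
subdividing one edge. It is Hamiltonian and triangle-free, and has
$m^2+1=h(n)$ edges.

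For $n=2m$, let $V=X\sqcup Y\sqcup\{z\}$ with $|X|=m$ and $|Y|=m-1$. Fix
$x\in X$ and a pair $f$ inside $Y$, and put
\[
 G_1=K_{X,Y\cup\{z\}}+f,\qquad G_2=\cdots=G_n=K_{X,Y}+zx.
\]
Since $G_2\subseteq G_1$ and $e(G_2)=h(n)$, both equalities hold. The union
contains a triangle. Every Hamilton cycle of $K_{X,Y\cup\{z\}}$ through $zx$
is rainbow, with color $1$ on its other edge at $z$.

A rainbow cycle through $z$ must use color $1$ at $z$. It therefore avoids
$f$ and has even length. An $(n-1)$-cycle avoiding $z$ would contain the
independent set $X$, which has more than half of its vertices. So there is no
rainbow $C_{n-1}$.
\end{proof}

The even example shows that the exception in Theorem~\ref{thm:below} is
needed. For odd $n$, the bound in that theorem is best possible up to the
value of $K$. To see this, let $n=2m+3$, and let every member be $K_{m+1,m}$
with two vertices of the larger class joined by a new path of length three.
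This graph is Hamiltonian and has $n^2/4-n+15/4$ edges, but its even cycles
have length at most $n-3$.

Our last construction shows that the edge condition cannot be averaged over
the members. Its nested structure resembles that of Sheehan's dense graphs
with a unique Hamilton cycle \cite{Sheehan}.

\begin{proposition}[The averaged condition fails]\label{prop:average}
There are non-bipartite systems with a rainbow Hamilton cycle, no rainbow
$C_{n-1}$, and
\[
 \frac1n\sum_ie(G_i)=\frac5{18}n^2+O(n).
\]
\end{proposition}

\begin{proof}
Index vertices and colors by $0,\ldots,n-1$. The edge $e_c=\{c,c+1\}$, read
modulo $n$, belongs only to $G_c$. These edges form a rainbow Hamilton cycle.
For $0\le x\le y-3$ and $y\le n-3$, put the \emph{chord} $xy$ in $G_c$ exactly
when $3\mid y$ or $c\ge y+3$. The total number of edges is
\[
 \sum_{y=0}^{n-1}y\Bigl(\frac n3+\frac{2(n-y)}3\Bigr)+O(n^2)
 =\frac5{18}n^3+O(n^2).
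\]
As $5/18>1/4$, the system is not bipartite for large $n$.

Suppose that a rainbow cycle $D$ omits exactly one vertex $z$. Both neighbors
of $z$ on the Hamilton cycle meet chords of $D$. Let $y$ be the largest vertex
that meets a chord of $D$. Since $y\le n-3$, we have $z<y$. Thus $D$ contains
$e_y,\ldots,e_{n-1}$, and these edges use all the colors from $y$ on.

Consequently, if a chord of $D$ has its larger end in $\{y-2,y-1,y\}$, then
that end is divisible by three. It follows that $3\mid y$, and that neither
$y-1$ nor $y-2$ meets a chord of $D$. The two edges of $D$ at $y$ are $e_y$
and a chord, so $e_{y-1}\notin D$. This forces $z=y-1$. But then $y-2$ meets
a chord of $D$, a contradiction.
\end{proof}

\paragraph{The remaining questions.}
We do not know whether Theorem~\ref{thm:main} holds for every $n\ge5$. If it
does, then $b_n=(n-1)^2/2+3$ for every odd $n\ge5$. It would also be
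interesting to determine the least average density of the members that,
together with a rainbow Hamilton cycle, forces a rainbow $C_{n-1}$.
Proposition~\ref{prop:average} shows that this edge density is at least
$5/9$, whereas the threshold for a single graph is $1/2$.

\end{document}
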